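\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\TT}{\tilde{\mathcal T}}
\DeclareMathOperator*{\uclim}{UC-lim}
\DeclareMathOperator*{\uclimsup}{UC-limsup}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\title{Joint ergodicity of interval maps without the distinct entropy hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson and Son proved that piecewise monotone interval maps with distinct entropies are uniformly jointly ergodic, under hypotheses on their mixing and their invariant densities. We replace their hypotheses by a condition which is both necessary and sufficient, provided no two of the maps have information functions cohomologous to the same constant. For piecewise smooth expanding maps we show that joint mixing and pointwise joint ergodicity hold, whatever the entropies, unless two of the maps satisfy a rigid local relation. This covers every finite family of distinct maps taken from the Gauss map, the $\beta$-transformations and the asymmetric tent maps. These results answer three questions of Bergelson and Son. For real-analytic expanding circle maps the answer is complete: joint mixing and uniform joint ergodicity both hold if and only if, in each absolute degree, the measures of maximal entropy are linearly independent over $\mathbb Q$.
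\end{abstract}
\maketitle

\section{Introduction}

Let $\lambda$ be Lebesgue measure on the Borel $\sigma$-algebra $\mathcal B$ of $[0,1]$, and let $|A|$ denote the length of an interval $A$. Throughout, each transformation $T_i$ of $[0,1]$ preserves an ergodic probability measure $\mu_i$ equivalent to $\lambda$. We write $\uclim a_n$ for $\lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}a_n$, and define $\uclimsup$ similarly.

\begin{Definition}
The maps $T_1,\dots,T_k$ are \emph{uniformly jointly ergodic} if, for all bounded $f_1,\dots,f_k$,
\begin{equation}\label{uje}
\uclim_n\ \prod_{i=1}^k f_i\circ T_i^n=\prod_{i=1}^k\int f_i\,d\mu_i\quad\text{in }L^2(\lambda).
\end{equation}
They are \emph{pointwise jointly ergodic} if the ordinary Ces\`aro averages of $\prod f_i\circ T_i^n$ converge to this constant almost everywhere. They are \emph{jointly mixing} if $\prod f_i\circ T_i^n$ converges to it weakly in $L^2(\lambda)$.
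\end{Definition}

Joint ergodicity originates in \cite{BB}; see \cite{Ku} for a survey. Joint mixing implies uniform joint ergodicity by \cite[Theorem 2.1]{BS1}.

Following \cite{BS1}, let $\TT$ be the class of triples $(T,\mu,\A)$ in which $\A$ is a finite or countable generating partition into intervals, $H_\mu(\A)<\infty$, and $T$ is continuous and strictly monotone inside each atom. The subclass $\mathcal T$ is obtained by requiring $d\mu/d\lambda$ to be bounded away from $0$ and $\infty$. The atoms of $\A^n=\bigvee_{j=0}^{n-1}T^{-j}\A$ are intervals, called cylinders of rank $n$. \emph{Property B} means that
\[
\mu(A\cap T^{-(n+l)}B)\le c\mu(A)\mu(B)+b_n\qquad(A\in\sigma(\A^l),\ B\in\mathcal B)
\]
for a constant $c$ and a sequence $b_n\to0$ which do not depend on $l$.

\begin{Theorem}[Bergelson and Son {\cite[Theorem 5.1]{BS1}}]\label{old}
Let $T_1,\dots,T_k\in\mathcal T$ have entropies $h(T_1)<\dots<h(T_k)$. If $T_2,\dots,T_k$ have property B and $T_1\times\dots\times T_k$ is ergodic, then the maps are uniformly jointly ergodic.
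\end{Theorem}

The same authors obtained joint mixing under an $\alpha$-mixing hypothesis \cite[Theorem 6.1]{BS1}, and pointwise joint ergodicity under quantitative mixing and equipartition hypotheses \cite{BS2}. Both results need distinct entropies. In \cite[Questions 5.7, 6.6 and 9.2]{BS1} they asked about the Gauss map paired with the $\beta$-transformation of the same entropy, about two skew tent maps of the same entropy, and about extending Theorem \ref{old} to $\TT$.

We will compare the lengths of cylinders, rather than their exponential rates of decay. For $T\in\TT$ put
\[
I_n(x)=I^T_n(x)=-\log|\A^n(x)|.
\]
On the natural extension $(\hat T,\hat\mu)$, let $\iota_T$ be the conditional information function of $\A$ given $\bigvee_{j\ge1}\hat T^j\A$. Its integral is $h(T)$.

\begin{Definition}
For $T,S\in\TT$ let $E_n(K)=\{|I^T_n-I^S_n|\le K\}$. We call $T$ and $S$
\begin{itemize}
\item \emph{separated} if $\lambda(E_n(K))\to0$ for every $K$;
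\item \emph{separated on average} if $\uclim\lambda(E_n(K))=0$ for every $K$;
\item \emph{separated almost everywhere} if $\frac1N\sum_{n<N}1_{E_n(K)}\to0$ a.e.\ for every $K$.
\end{itemize}
We call $T$ \emph{flat} if $\iota_T-h(T)=u\circ\hat T-u$ for some measurable $u$.
\end{Definition}

Maps with different entropies are separated in all three senses, by the Shannon--McMillan--Breiman theorem. The model flat map is $x\mapsto 2x\bmod1$. Let $\Pi(T)=\bigcap_nT^{-n}\mathcal B$. For $T\in\TT$ this is the Pinsker $\sigma$-algebra, and for any $T$ of zero entropy it is $\mathcal B$. The map $T$ is \emph{exact} if $\Pi(T)$ is trivial.

\begin{Theorem}\label{main}
Assume that those of $T_1,\dots,T_k$ which have positive entropy belong to $\TT$. Consider the conditions
\begin{enumerate}
\item[(P)] \eqref{uje} holds whenever each $f_i$ is $\Pi(T_i)$-measurable;
\item[(S)] any two of the maps of positive entropy are separated on average.
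\end{enumerate}
Then the following hold.
\begin{enumerate}[(i)]
\item (P) and (S) imply uniform joint ergodicity.
\item Uniform joint ergodicity implies (P) and (S), provided no two of the maps are flat with the same positive entropy.
\item If all the maps except at most one belong to $\TT$ and have property B, then (P) is equivalent to the ergodicity of $T_1\times\dots\times T_k$.
\end{enumerate}
\end{Theorem}

In particular Theorem \ref{old} holds in $\TT$, and the map exempted from property B need not be the one of least entropy. For exact maps we get stronger conclusions, with no assumption on the rate of mixing.

\begin{Theorem}\label{exact}
Let $T_1,\dots,T_k\in\TT$ be exact. If they are pairwise separated, they are jointly mixing. If they are pairwise separated almost everywhere, they are pointwise jointly ergodic.
\end{Theorem}

The next task is to decide when two maps of equal entropy are separated.

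\begin{Definition}
The class $\mathcal E$ consists of those $(T,\mu,\A)\in\mathcal T$ which satisfy the following for some $C,c>0$, $\sigma>1$ and $\kappa\in(0,1)$.
\begin{enumerate}
\item[(E1)] $T'$ is locally Lipschitz inside each atom, $|T''|\le C|T'|^2$ a.e., and $|(T^n)'|\ge c\sigma^n$.
\item[(E2)] $\sum_{A\in\A}|A|^\kappa<\infty$.
\item[(E3)] $\left|\int u\cdot f\circ T^n\,d\lambda-\int u\,d\lambda\int f\,d\mu\right|\le C\sigma^{-n}\|u\|_{BV}\|f\|_1$ for $u\in BV$ and $f\in L^1$.
\end{enumerate}
For $T,S\in\mathcal E$, a \emph{homothety} from $T$ to $S$ is a $C^{1,1}$ diffeomorphism $g:J\to g(J)$ between nondegenerate compact intervals such that
\[
\lim_{n\to\infty}\frac1{|A|}\int_A\log\frac{|(S^n\circ g)'|}{|(T^n)'|}\,d\lambda
\]
exists and has the same finite value for all intervals $A\subset J$.
\end{Definition}

Condition (E3) expresses the usual spectral gap on $BV$ \cite{Ry}, and it implies exactness. The class $\mathcal E$ contains the $C^2$ expanding circle maps, the Gauss map $T_Gx=1/x\bmod 1$, the maps $T_\beta x=\beta x\bmod1$, and the skew tent maps
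\[
\Lambda_a(x)=\min\Big\{\frac xa,\frac{1-x}{1-a}\Big\},\qquad 0<a<1.
\]
The existence of a homothety forces $h(T)=h(S)$, and is unaffected by smooth conjugation of either map.

\begin{Theorem}\label{dich}
Let $T,S\in\mathcal E$.
\begin{enumerate}[(i)]
\item If there is no homothety from $T$ to $S$, then $T$ and $S$ are separated and separated almost everywhere. Hence finitely many maps in $\mathcal E$, no two of which admit a homothety, are jointly mixing and pointwise jointly ergodic.
\item If there is a homothety and the maps are not both flat, then $T$ and $g^{-1}Sg$ fail to be uniformly jointly ergodic for some $C^{1,1}$ diffeomorphism $g$ of $[0,1]$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
Any finite family of distinct maps chosen from $T_G$, $T_\beta$ $(\beta>1)$ and $\Lambda_a$ $(a\ne\frac12)$ is jointly mixing and pointwise jointly ergodic. It remains uniformly jointly ergodic if one ergodic map of zero entropy is added.
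\end{Corollary}

Thus both equal entropy questions of \cite{BS1} have positive answers. The corollary also settles almost everywhere convergence for $T_G$ and $T_\beta$ when $\log\beta=\pi^2/(6\log2)$, which was left open in \cite{BS2}.

For analytic circle maps, which include the Blaschke products treated in \cite{BS1}, we can handle homotheties and flat maps as well.

\begin{Theorem}\label{circle}
Let $T_1,\dots,T_k$ be real-analytic maps of $\mathbb R/\mathbb Z$ with $|T_i'|>1$, and let $\nu_i$ be the measure of maximal entropy of $T_i$. The following are equivalent.
\begin{enumerate}[(i)]
\item The maps are jointly mixing.
\item The maps are uniformly jointly ergodic.
\item For every $d$, the family $(\nu_i:\ |\deg T_i|=d)$ is linearly independent over $\mathbb Q$.
\end{enumerate}
\end{Theorem}

Here (i) and (ii) still refer to $\lambda$ and the absolutely continuous measures $\mu_i$. For $k=2$, joint mixing fails exactly when the two maps share both the absolute degree and the measure of maximal entropy.

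Several ingredients have precedents. Section \ref{prep} refines the comparison of cylinders in \cite{BS1}, which is related to Lochs-type theorems \cite{DF}. Martingale arguments for exact maps and Pinsker factors appear in \cite{DL}. The arguments on joinings and on coboundaries in Section \ref{general} are known; see \cite{GTW} and \cite{MS}. Birkhoff series were studied as distributions by Grotta-Ragazzo and Smania \cite{GS}. Lemma \ref{deloc} is a qualitative relative of the delocalization theorems in \cite{GPZ,AZ}, without their pointwise lower bound on conditional variances. Section \ref{sec:circle} follows the spirit of the finiteness of symmetries of Julia sets \cite{Le,LP} and of the avoidance method of Dani and Margulis \cite{DM}. Normal families of local relations are also used in \cite{BH} to study joinings of rational maps.

Section \ref{prep} collects tools, and Section \ref{general} proves Theorems \ref{main} and \ref{exact}. Theorem \ref{dich}, Corollary \ref{cor} and Theorem \ref{circle} are proved in Sections \ref{sec:exp}, \ref{sec:ex} and \ref{sec:circle}. Section \ref{misc} discusses sharpness and what remains open.

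\section{Preparatory material}\label{prep}

\subsection{Entropy}
Let $(T,\mu,\A)\in\TT$ and $\iota=\iota_T$. We use standard entropy theory \cite{Ro}, including the identity $\Pi(T)=\bigcap_m\bigvee_{j>m}\hat T^j\A$. We also use Maker's theorem \cite{Ma}: if $\phi_n\to\phi$ a.e.\ and boundedly, then $\frac1N\sum_{n<N}\phi_n\circ\hat T^n\to\int\phi\,d\hat\mu$ a.e. A superscript $(m)$ denotes a Birkhoff sum of length $m$.

By martingale convergence, $\mu(\A^n(x))/|\A^n(x)|\to\frac{d\mu}{d\lambda}(x)\in(0,\infty)$ a.e. Hence $I_n/n\to h(T)$ a.e. If $\iota_{m,n}$ is the conditional information of $\A^m$ given $\bigvee_{j=1}^n\hat T^j\A$, then, as $n\to\infty$,
\begin{equation}\label{incr}
I_{n+m}-I_n-\iota_{m,n}\circ\hat T^n\to0\quad\text{and}\quad\iota_{m,n}\to\iota^{(m)}\qquad\text{a.e.}
\end{equation}
In particular, for fixed $m$ the sequence $I_{n+m}-I_n$ is tight.

We say that $x$ is \emph{$K$-marginal} in an interval $A\ni x$ if $\dist(x,\partial A)\le|A|/K$.

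\begin{Lemma}\label{density}
Suppose $h(T)>0$ and fix $m$. For a.e.\ $x$, the upper densities of
\[
\{n: I_{n+m}(x)-I_n(x)>\log K\}\quad\text{and}\quad\{n: x\text{ is $K$-marginal in }\A^n(x)\}
\]
tend to $0$ as $K\to\infty$.
\end{Lemma}

\begin{proof}
The nonnegative numbers $I_{n+m}-I_n$ have Ces\`aro mean $mh(T)$, which handles the first set.

Fix $L$. If $n$ is in the second set, then either $I_{n+L}-I_n\le\log K$, or $\A^{n+L}(x)$ lies within $2|\A^n(x)|/K$ of $\partial\A^n(x)$. The latter event is $\A^{n+L}$-measurable and has conditional $\lambda$-measure at most $4/K$ given $\A^n$. By the strong law for martingale differences, applied along residue classes mod $L$, it occurs with upper density at most $4/K$. By \eqref{incr} and Maker's theorem, the former event occurs with upper density at most $\hat\mu\{\iota^{(L)}\le\log K+1\}$. This tends to $0$ as $L\to\infty$.
\end{proof}

\subsection{Decoupling}
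Conditional expectations and norms refer to $\lambda$ unless another measure is indicated. In the next lemma, which of the partitions is finest may vary from point to point.

\begin{Lemma}\label{decouple}
For $i$ in a finite nonempty set, let $\cP_i$ and $\cQ_i$ be countable partitions into intervals, with $\cP_i$ refining $\cQ_i$. Ignoring endpoints, put
\[
V_i=\{x:\ \cQ_i(x)\subsetneq\cP_j(x)\text{ for all }j\ne i\}.
\]
The sets $V_i$ are disjoint. For $K>1$, almost every $x\notin\bigcup V_i$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $|\cQ_i(x)|>K|\cP_i(x)|$ for some $i$;
\item $x$ is $K$-marginal in some $\cP_i(x)$;
\item $K^{-2}\le|\cP_i(x)|/|\cP_j(x)|\le K^2$ for some $i\ne j$.
\end{enumerate}
If each $F_i$ is $\cP_i$-measurable and $|F_i|\le1$, then
\begin{equation}\label{dec}
\Big\|\E\Big(\prod_iF_i\Big|\bigvee_i\cQ_i\Big)\Big\|_1\le\sum_i\|\E(F_i|\cQ_i)\|_1+1-\lambda\Big(\bigcup_iV_i\Big).
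\end{equation}
\end{Lemma}

\begin{proof}
On $V_i$, the index $i$ is the unique minimizer of $|\cP_j(x)|$, so the sets are disjoint. If (a), (b) and (c) fail and $i$ is the minimizer, then $|\cQ_i(x)|<|\cP_j(x)|/K<\dist(x,\partial\cP_j(x))$ for $j\neq i$. Thus $x\in V_i$.

If $G$ is $\bigvee\cQ_j$-measurable and $|G|\le1$, then $1_{V_i}G\prod_{j\ne i}F_j$ is $\cQ_i$-measurable. Therefore $|\int_{V_i}G\prod_jF_j|\le\|\E(F_i|\cQ_i)\|_1$, and \eqref{dec} follows.
\end{proof}

\begin{Lemma}\label{past}
Let $(T_i)$ be a finite nonempty family in $\TT$, and let $|f_i|\le1$ with $\E_{\mu_i}(f_i|\Pi(T_i))=0$. Put
\[
e_{m,n}=\Big\|\E\Big(\prod_if_i\circ T_i^n\Big|\bigvee_i\A_i^{n-m}\Big)\Big\|_1.
\]
If the maps are pairwise separated, then $\lim_m\limsup_ne_{m,n}=0$. If they are pairwise separated on average, then $\lim_m\uclimsup_ne_{m,n}=0$.
\end{Lemma}

\begin{proof}
Consider first a single map. Let $w=d\lambda/d\mu$ and let $w'$ be bounded and $\A^p$-measurable. Testing against $\A^{n-m}$-measurable functions, we get for $n\ge m+p$
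\[
\|\E(f\circ T^n|\A^{n-m})\|_1\le\|w-w'\|_{L^1(\mu)}+\|w'\|_\infty\Big\|\E_{\hat\mu}\Big(f\Big|\bigvee_{j>m}\hat T^j\A\Big)\Big\|_{L^1(\hat\mu)}.
\]
The last norm tends to $0$ as $m\to\infty$, and the first term can be made arbitrarily small.

In general, replace $f_i$ by $\E_{\mu_i}(f_i|\A_i^l)$. As $\lambda\ll\mu_i$, the $L^1(\lambda)$ error in $f_i\circ T_i^n$ tends to $0$ as $l\to\infty$, uniformly in $n$. Apply Lemma \ref{decouple} with $\cP_i=\A_i^{n+l}$ and $\cQ_i=\A_i^{n-m}$. For fixed $l,m$ and large $K$, the events (a) and (b) have small measure uniformly in $n$. The measure of (c) tends to $0$ in the relevant sense, by separation and the tightness of $I_{n+l}-I_n$. Thus \eqref{dec} reduces the claim to the case of one map.
\end{proof}

\section{Joint ergodicity of transformations in $\TT$}\label{general}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Split each $f_i$ into its conditional expectation on $\Pi(T_i)$ and a remainder. By (P), it suffices to show that the limit in \eqref{uje} is $0$ in the following situation: $|f_i|\le 1$ for all $i$, $\E_{\mu_i}(f_i|\Pi(T_i))=0$ for $i$ in a nonempty set $\Sigma$ of indices of positive entropy, and $f_i$ is $\Pi(T_i)$-measurable for $i\notin\Sigma$.

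Take any intervals $[M_r,N_r)$ with $N_r-M_r\to\infty$, and let $\rho_r$ be the average of $(T_1^n,\dots,T_k^n)_*\lambda$ over $n\in[M_r,N_r)$. Passing to a subsequence, assume $\rho_r\to\rho$ weakly. By the mean ergodic theorem, the marginals of $\rho_r$ converge setwise to the $\mu_i$. Approximation by continuous functions in $L^1(\mu_i)$ then gives $\int\bigotimes u_i\,d\rho_r\to\int\bigotimes u_i\,d\rho$ for all bounded measurable $u_i$. In particular $\rho$ is invariant under $R=T_1\times\dots\times T_k$. We work in its natural extension.

Put $F=\bigotimes_{i\in\Sigma}f_i$, $F'=\bigotimes_{i\notin\Sigma}f_i$, $\mathcal C=\prod_{i\in\Sigma}\A_i$ and $\mathcal C_m^-=\bigvee_{j>m}R^j\mathcal C$. Testing against functions of finitely many past coordinates gives
\[
\|\E_\rho(F|\mathcal C_m^-)\|_{L^1(\rho)}\le\uclimsup_ne_{m,n},
\]
which tends to $0$ as $m\to\infty$ by Lemma \ref{past}.

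Let $\mathcal D$ be a finite partition with $h(R,\mathcal D)=0$, generating the invariant $\sigma$-algebra $\mathcal D_R$. By Pinsker's formula, which does not require ergodicity,
\[
H(\mathcal C|\mathcal C_0^-\vee\mathcal D_R)=h(R,\mathcal C\vee\mathcal D)-h(R,\mathcal D)=H(\mathcal C|\mathcal C_0^-).
\]
By invariance and the chain rule, the whole $\mathcal C$-process is conditionally independent of $\mathcal D_R$ given $\mathcal C_m^-$. So $\E_\rho(F|\mathcal C^-_m\vee\mathcal D_R)=\E_\rho(F|\mathcal C_m^-)\to0$. Thus $F$ is orthogonal to the Pinsker algebra of $\rho$. Both $F'$ and the invariant functions are measurable with respect to that algebra, so $FF'$ is orthogonal to all invariant functions.

For each $L$, averaging over $L$ consecutive times and using convexity gives
\[
\limsup_r\Big\|\frac1{N_r-M_r}\sum_{n=M_r}^{N_r-1}\prod_if_i\circ T_i^n\Big\|_2\le\Big\|\frac1L\sum_{j<L}(FF')\circ R^j\Big\|_{L^2(\rho)}.
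\]
The right side tends to $0$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
A product of ergodic maps is ergodic if and only if eigenvalues $\zeta_i$ of the factors with $\prod\zeta_i=1$ must all equal $1$ \cite[Proposition 2.1]{BB}. Eigenfunctions of $T_i$ are $\Pi(T_i)$-measurable and have constant modulus. Substituting them in \eqref{uje} shows that (P) always implies ergodicity of the product.

Suppose that $T$ has property B and $B\in\Pi(T)$. Writing $B=T^{-(n+l)}B_n$ and letting $n\to\infty$, we get $\mu(A\cap B)\le c\mu(A)\mu(B)$ for $A\in\sigma(\A^l)$, and hence for all $A$. With $A=B$ this gives $\mu(B)=0$ or $\mu(B)\ge1/c$. So $\Pi(T)$ is finite.

If $T_2,\dots,T_k$ have property B, it is therefore enough to check (P) when $f_2,\dots,f_k$ are eigenfunctions, with eigenvalues $\zeta_2,\dots,\zeta_k$. The limit is then $f_2\cdots f_k$ times the projection of $f_1$ onto the eigenspace of $\overline{\zeta_2\cdots\zeta_k}$. If the product is ergodic, this eigenspace is trivial unless all $\zeta_i=1$. In either case \eqref{uje} holds.
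\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Condition (P) is a special case of \eqref{uje}. Let $T,S\in\TT$ be uniformly jointly ergodic. Then $R=\hat T\times\hat S$ is ergodic for the product measure $\mathbb P$. Fix $K>0$, and put
\[
E_n=E_n(K),\qquad \phi(x,y)=\iota_T(x)-\iota_S(y),\qquad p_m=\mathbb P\{|\phi^{(m)}|\le2K+1\}.
\]

Fix $m$. By \eqref{incr}, for large $l$ and all large $n$, the function $I^T_{n+m}-I^T_n$ is close in measure to $w_l\circ T^{n-l}$, where $w_l=\iota_{m,l}\circ\hat T^l$. The function $w_l$ is $\A^{l+m}$-measurable, and its law tends to that of $\iota_T^{(m)}$. The same holds for $S$. On $E_n\cap E_{n+m}$ the two increments differ by at most $2K$. Joint ergodicity therefore gives $\uclimsup_n\lambda(E_n\cap E_{n+m})\le p_m$. By the Cauchy--Schwarz inequality,
\[
\Big(\uclimsup_n\lambda(E_n)\Big)^2\le\uclimsup_n\Big\|\frac1L\sum_{j<L}1_{E_{n+j}}\Big\|_2^2\le\frac1L+\frac2L\sum_{m=1}^Lp_m.
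\]

Suppose that the left side is positive, so that the Ces\`aro means of $p_m$ do not tend to $0$. Apply the mean ergodic theorem to the skew product $(z,t)\mapsto(Rz,t+\phi(z))$, which preserves $\mathbb P\times dt$, and to the indicator of $\{|t|\le2K+1\}$. We obtain a nonzero invariant $W\in L^2$. By ergodicity, $\int|W(z,t)|^2dt$ is a positive constant. The least median $u(z)$ of the measure $|W(z,t)|^2dt$ satisfies $u\circ R-u=\phi$.

So the sequence $\phi^{(m)}$ is tight. By independence, $\iota_T^{(m)}-a_m$ is tight, where $a_m$ is a median of $\iota_S^{(m)}$. The cocycle identity shows that $a_{m+n}-a_m-a_n$ is bounded. Hence $a_m=ma+O(1)$, and $a=h(T)$ by the ergodic theorem. The Birkhoff sums of $\iota_T-h(T)$ and of $\iota_S-h(T)$ are thus tight. It follows that $h(S)=h(T)$, and the skew product argument shows that both maps are flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
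After expanding the product, we may consider a nonempty subfamily with $\int f_i\,d\mu_i=0$ and $|f_i|\le1$. Joint mixing follows from Lemma \ref{past}, since a fixed test function is approximated by $\A_i^{n-m}$-measurable functions as $n\to\infty$.

For the pointwise statement, Birkhoff's theorem allows us to assume that $f_i$ is $\A_i^l$-measurable. Put $F_{i,n}=f_i\circ T_i^n$, and let $V_{i,n}$ be the sets of Lemma \ref{decouple} for $\cP_i=\A_i^{n+l}$ and $\cQ_i=\A_i^{n-m}$. By Lemma \ref{density} and separation, a.e.\ $x$ belongs to $\bigcup_iV_{i,n}$ for a set of $n$ of density one.

Let $G_{i,n}=\E_{\mu_i}(F_{i,n}|\A_i^{n-m})$. Along each residue class of $n$ mod $(m+l)$, the functions
\[
1_{V_{i,n}}(F_{i,n}-G_{i,n})\prod_{j\ne i}F_{j,n}
\]
are bounded martingale differences for $\mu_i$. Their averages therefore tend to $0$ a.e. By Maker's theorem,
\[
\limsup_N\Big|\frac1N\sum_{n<N}\prod_iF_{i,n}\Big|\le\sum_i\lim_N\frac1N\sum_{m<n<N}|G_{i,n}|=\sum_i\Big\|\E_{\hat\mu_i}\Big(f_i\Big|\bigvee_{j>m}\hat T_i^j\A_i\Big)\Big\|_{L^1(\hat\mu_i)}
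\]
almost everywhere. Let $m\to\infty$.
\end{proof}

\section{Expanding maps of equal entropy}\label{sec:exp}

The functions $I_n^T$ and $I^S_n$ are adapted to unrelated filtrations. We will approximate their fluctuations by martingales for one common filtration, the dyadic one.

\subsection{The depth of an interval}
Let $T\in\mathcal E$ and $\varphi=\log|T'|$. By Rokhlin's formula, $h=h(T)=\int\varphi\,d\mu$. Condition (E1) gives $|(T^n)''|\le C|(T^n)'|^2$, so $T^n$ has uniformly bounded distortion on cylinders of rank $n$. In particular $|T'|\le C/|A|$ on $A\in\A$, and (E2) gives $\int e^{(1-\kappa)|\varphi|}d\mu<\infty$. For $u\in BV$ put
\[
\Psi_T(u)=\sum_{n\ge0}\int u\,(\varphi\circ T^n-h)\,d\lambda.
\]
By (E3), the series converges uniformly on bounded subsets of $BV$. Hence \emph{$\Psi_T$ is $L^1$-continuous on bounded subsets of $BV$}.

If $u$ is a probability density with $\|u\|_{BV}\le R$, where $R\ge2$, then
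\begin{equation}\label{growth}
|\Psi_T(u)|\le C\log^2R.
\end{equation}
Indeed, each term is $O(\log R)$ by Jensen's inequality and the exponential moment, and (E3) bounds the sum of the terms with $n>C\log R$.

For a $C^{1,1}$ diffeomorphism $g$ between compact intervals, and $u$ supported in its domain, let
\[
g_*u=(u/|g'|)\circ g^{-1},\qquad (g^*\Psi)(u)=\Psi(g_*u)+\int u\log|g'|\,d\lambda.
\]
Then $(g_1g_2)^*=g_2^*g_1^*$. Writing $\lambda$ also for the functional $u\mapsto\int u\,d\lambda$, we have
\begin{equation}\label{self}
(T^n)^*\Psi_T=\Psi_T+nh\lambda\quad\text{on each cylinder of rank }n.
\end{equation}
A map $g$ is a homothety from $T$ to $S$ exactly when $h(T)=h(S)$ and $g^*\Psi_S=\Psi_T+c_g\lambda$ on its domain, for a constant $c_g$. So inverses and compositions of homotheties are homotheties.

Define the (signed) \emph{depth} of an interval $A$ by
\[
\Theta_T(A)=\Psi_T(1_A/|A|)+\log|A|.
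\]
If $A$ lies in a cylinder of rank $n$, then $T^n_*(1_A/|A|)$ has $BV$ norm $O(1/|T^nA|)$. Hence \eqref{growth} and \eqref{self} give
\begin{equation}\label{depth}
\Theta_T(A)=-nh+O(1+\log^2|T^nA|).
\end{equation}
If $g$ is a homothety, then $g_*(1_A/|A|)-1_{gA}/|gA|$ is bounded in $BV$ and has $L^1$ norm $O(|A|)$. By continuity,
\begin{equation}\label{homdepth}
\Theta_S(gA)=\Theta_T(A)+c_g+o(1)\quad\text{uniformly as }|A|\to0.
\end{equation}

\subsection{A dyadic martingale}
Let $Q_s(x)$ be the dyadic interval of length $2^{-s}$ containing $x$, and let $\mathcal F_s$ be the corresponding $\sigma$-algebra. By linearity of $\Psi_T$,
\[
Z_s^T(x)=\Psi_T(2^s1_{Q_s(x)})=\Theta_T(Q_s(x))+s\log2
\]
is a martingale. For an interval $Q$, let $n_T(Q)$ be the largest rank of a cylinder containing $Q$, and put $\delta_T(Q)=|T^{n_T(Q)}Q|$.

\begin{Lemma}\label{mart}
We have $\lambda\{\delta_T(Q_s)\le\delta\}\le C\delta^{1-\kappa}$, uniformly in $s$. The increments of $Z^T$ are bounded in $L^4$. If $s_n=\lfloor nh/\log2\rfloor$, then
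\[
(I_n^T-nh-Z^T_{s_n})/\sqrt n\to0\quad\text{in measure}.
\]
\end{Lemma}

\begin{proof}
Let $B_\delta=\{y:\dist(y,\partial\A(y))\le\delta\}$. By (E2),
\begin{equation}\label{bdry}
\lambda(B_\delta)\le\sum_{A\in\A}\min(|A|,2\delta)\le C\delta^{1-\kappa}.
\end{equation}
Suppose $\delta/2<\delta_T(Q_s(x))\le\delta$ and let $n=n_T(Q_s(x))$. Then $|(T^n)'x|\asymp2^s\delta$. Also $T^nx\in B_\delta$, since $T^nQ_s(x)$ is not contained in one atom. Writing $(x_j)$ for points of the natural extension, we have
\[
\sum_n\mu\{T^nx\in B_\delta,\ |(T^n)'x|\asymp2^s\delta\}=\int1_{B_\delta}(x_0)\,\#\{n:|(T^n)'x_{-n}|\asymp2^s\delta\}\,d\hat\mu.
\]
The cardinality is bounded, by (E1). Summing over $\delta,\delta/2,\dots$ proves the first claim.

Consequently $Y_s=1+\log^2\delta_T(Q_s)$ is bounded in $L^4$. Apply \eqref{depth} with $n=n_T(Q_s)$ to both $Q_s$ and $Q_{s+1}$. Both depths equal $-hn_T(Q_s)+O(Y_s)$, which proves the second claim.

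Let $\tau$ be the least $s$ with $Q_s(x)\subset\A^n(x)$. The $K$-marginal points of the cylinders of rank $n$ have measure at most $2/K$, so $\tau\log2-I_n^T$ is tight. In particular $\tau/s_n\to1$ in measure. Since $n_T(Q_{\tau-1})<n\le n_T(Q_\tau)$, the preceding paragraph gives
\[
Z^T_\tau=\tau\log2-nh+O(Y_{\tau-1}+Y_\tau).
\]
The $L^4$ bound implies that $\max_{s\le2s_n}Y_s/\sqrt n\to0$ in measure. By Doob's inequality, $\max_{|s-s_n|\le\eta n}|Z^T_s-Z^T_{s_n}|$ has $L^2$ norm $O(\sqrt{\eta n})$. As $\eta>0$ is arbitrary, the third claim follows.
\end{proof}

For the rest of this section, $T,S\in\mathcal E$ have the same entropy $h$, and $Z=Z^T-Z^S$. A dyadic interval of length $2^{-s}$ is \emph{$L$-quiet} if $|Z_{s+L}-Z_s|\le1/L$ throughout it.

\begin{Lemma}\label{deloc}
If $\sup_s\lambda\{x:Q_s(x)\text{ is $L$-quiet}\}\to0$ as $L\to\infty$, then $T$ and $S$ are separated.
\end{Lemma}

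\begin{proof}
Suppose not. By Lemma \ref{mart}, there are $\epsilon>0$, a sequence of integers $N\to\infty$ and numbers $\eta_N\to0$ such that $E=\{|Z_N|\le\eta_N\sqrt N\}$ has measure at least $\epsilon$.

Choose $L$ so that the supremum in the hypothesis is at most $\epsilon/4$. Let $G\in\mathcal F_a$ with $\lambda(G)\ge\epsilon/2$. For $s\ge a$ we have $\int_G(Z_{s+L}-Z_s)^2\ge\frac\epsilon4\,2^{-L}L^{-2}$. By orthogonality of increments,
\begin{equation}\label{lower}
\int_G(Z_b-Z_a)^2\ge c_0(b-a)\qquad(b-a\ge L),
\end{equation}
where $c_0>0$ depends only on $\epsilon$ and $L$.

Fix a small $\theta>0$ and a large integer $R$, and let $N$ be large in terms of both. Put $f_t=\E(1_E|\mathcal F_t)$. Among the times $N-\lfloor\theta^iN\rfloor$, $0\le i\le R$, there are two consecutive ones $a<b$ with $\|f_b-f_a\|_2^2\le1/R$. Hence $\|f_b-f_a\|_4\le R^{-1/4}$. Put
\[
\ell=b-a,\qquad X=Z_b-Z_a,\qquad G=\{f_a\ge\epsilon/2\}.
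\]
Then $\lambda(G)\ge\epsilon/2$, $N-b\le2\theta\ell$ and $\eta_N^2N\le\theta\ell$. Burkholder's inequality gives $\|X\|_4\le C\sqrt\ell$. For $t\le N$,
\[
\int f_tZ_t^2=\int_EZ_t^2\le2\eta_N^2N+C(N-t).
\]
Taking $t=b$ gives $\int f_bZ_b^2\le C\theta\ell$. Taking $t=a$ gives $\int_GZ_a^2\le C\ell/\epsilon$, and so $\int_GZ_b^2\le C\ell/\epsilon$. Since $\E(X|\mathcal F_a)=0$,
\begin{align*}
\frac\epsilon2\int_GX^2\le\int_Gf_aX^2=\int_Gf_aXZ_b
&\le\|X\|_2\|f_bZ_b\|_2+\|f_a-f_b\|_4\|X\|_4\|1_GZ_b\|_2\\
&\le C\ell\big(\theta^{1/2}+R^{-1/4}\epsilon^{-1/2}\big).
\end{align*}
The constant $C$ does not depend on $\theta$ or $R$, so this contradicts \eqref{lower}.
\end{proof}

\begin{Lemma}\label{limit}
Let $P_j$ be $L_j$-quiet intervals with $L_j\to\infty$, and let $a_j:[0,1]\to P_j$ be affine bijections. Suppose that $P_j$ lies in a $T$-cylinder of rank $n_j$ and in an $S$-cylinder of rank $n_j'$, and that $|T^{n_j}P_j|,|S^{n'_j}P_j|\ge\delta>0$. Then, along a subsequence, $\alpha_j=T^{n_j}a_j$ and $\beta_j=S^{n_j'}a_j$ converge in $C^1$ to maps $\alpha$ and $\beta$ such that $\beta\alpha^{-1}$ is a homothety.
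\end{Lemma}

\begin{proof}
The first derivatives of $\alpha_j,\beta_j$ are bounded above and below in absolute value, and the second derivatives are bounded. So subsequential limits exist and are $C^{1,1}$ diffeomorphisms onto their images. If $u$ is a dyadic step function of mean zero, then \eqref{self} gives, for large $j$,
\[
|(\alpha_j^*\Psi_T-\beta_j^*\Psi_S)(u)|=|(\Psi_T-\Psi_S)((a_j)_*u)|\le\|u\|_1/L_j.
\]
By continuity, $\alpha^*\Psi_T-\beta^*\Psi_S$ vanishes on such $u$, and then on every $u\in BV$ of mean zero. Hence it is a multiple of $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{dich}}
(i) We may assume that the entropies are equal. By Lemma \ref{limit}, given $\delta>0$ and $L$ large enough, every $L$-quiet interval $Q$ has $\min(\delta_T(Q),\delta_S(Q))<\delta$. Lemmas \ref{mart} and \ref{deloc} now show that $T$ and $S$ are separated.

For separation almost everywhere, we first show that for all $K'$ and $L$, and a.e.\ $x$,
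\begin{equation}\label{occ}
\{s:\ |Z_s(x)|\le K'\text{ and $Q_s(x)$ is not $L$-quiet}\}\quad\text{has density zero.}
\end{equation}
Let $f(t)=\sqrt{1+t^2}$ and $\Delta_s=f(Z_{s+L})-f(Z_s)$. By strict convexity, $\E(\Delta_s|\mathcal F_s)$ is nonnegative, and it is bounded below by a positive constant for the $s$ in \eqref{occ}. The $\Delta_s$ are bounded in $L^2$. The strong law for martingale differences gives $Z_N=o(N)$ and
\[
\sum_{s<N}\E(\Delta_s|\mathcal F_s)=\sum_{s<N}\Delta_s+o(N)=o(N)\quad\text{a.e.}
\]
This proves \eqref{occ}.

Each endpoint of $\A^n(x)$ is sent by some $T^j$, $j<n$, to an endpoint of $\A(T^jx)$. Therefore $|T^n\A^n(x)|\ge w\circ\hat T^n$, where
\[
w=c\inf_{j\ge1}\sigma^j\dist(x_{-j},\partial\A(x_{-j})).
\]
By \eqref{bdry} and the Borel--Cantelli lemma, $w>0$ a.e. Combining Birkhoff's theorem with Lemma \ref{density}, we get the following for a.e.\ $x$. Outside a set of $n$ whose upper density tends to $0$ as $R\to\infty$, the point $x$ is not $R$-marginal in either of its two cylinders of rank $n$, and their images under $T^n$ and $S^n$ respectively have length at least $1/R$.

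Take such an $n$ with $x\in E_n(K)$, and let $s$ be least with $2^{-s}\le e^{-K-I_n^T(x)}/R$. Then $Q=Q_s(x)$ lies in both cylinders, and $|T^nQ|,|S^nQ|\ge\delta(K,R)>0$. By \eqref{depth} and Lemma \ref{limit}, $s$ belongs to the set in \eqref{occ}, with $K'$ and $L$ depending only on $K$ and $R$. Moreover $s=O(n)$, and by (E1) each $s$ arises from boundedly many $n$. So these $n$ have density zero. Letting $R\to\infty$ proves separation almost everywhere. The last assertion of (i) follows from Theorem \ref{exact}.

(ii) Restrict the homothety to a smaller interval and extend it to a $C^{1,1}$ diffeomorphism $g$ of $[0,1]$. The conjugate $g^{-1}Sg$ belongs to $\mathcal E$, and is flat if and only if $S$ is. By the chain rule and (E3), $g$ is a homothety from $g^{-1}Sg$ to $S$. So we may assume that the identity on an interval $J$ is a homothety from $T$ to $S$. Then $\Theta_T-\Theta_S$ is constant on subintervals of $J$.

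By Lemma \ref{mart} there is $\delta>0$ such that, for every large $s$, the conditions $Q_s(x)\subset J$ and $\delta_T(Q_s(x)),\delta_S(Q_s(x))\ge\delta$ hold on a set of measure at least $|J|/2$. For such $x$ and $s$, let $n=n_T(Q_s(x))$ and $n'=n_S(Q_s(x))$. By \eqref{depth} and bounded distortion, the quantities
\[
|n-n'|,\qquad |I^T_n-s\log2|,\qquad |I^S_{n'}-s\log2|
\]
are at most some fixed integer $K$. Hence $I^S_{n-K}-2K\le I_n^T\le I^S_{n+K}+2K$ at $x$.

Here $n=O(s)$, and for a given $x$ each $n$ arises from boundedly many $s$. So the measures of these events do not tend to $0$ in Ces\`aro mean. Since $I^S_{n+K}-I^S_{n-K}$ is tight, $T$ and $S$ are not separated on average. Apply Theorem \ref{main}(ii). \qed

\section{The Gauss map, $\beta$-transformations and skew tent maps}\label{sec:ex}

We now prove Corollary \ref{cor}. The entropies are
\[
h(T_G)=\frac{\pi^2}{6\log 2}>\log2,\qquad h(T_\beta)=\log\beta,\qquad h(\Lambda_a)=-a\log a-(1-a)\log(1-a)\le\log2.
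\]
By Theorems \ref{dich}(i) and \ref{main}(i), the following two lemmas suffice.

\begin{Lemma}
If $T=T_G$, or $T=\Lambda_a$ with $a\neq\frac12$, there is no homothety from $T$ to any $T_\beta$.
\end{Lemma}

\begin{proof}
We have $\Psi_{T_\beta}=0$. A homothety on $J$ would therefore give $\Theta_T(A)=\log|A|+O(1)$ for $A\subset J$. All branches of $T$ are onto, so by \eqref{depth} every cylinder of rank $n$ in $J$ would have length $\asymp e^{-nh}$. But along an eventually constant itinerary, cylinders shrink at the rate given by the multiplier of the corresponding fixed point. Both maps have two fixed points whose multipliers differ in absolute value, a contradiction.
\end{proof}

\begin{Lemma}
For $a<\frac12$ there is no homothety from $T=\Lambda_a$ to $S=\Lambda_{1-a}$.
\end{Lemma}

\begin{proof}
Suppose that $g:J\to g(J)$ is one. The branches of $T$ and $S$ are affine, so by \eqref{self} they increase the respective depths by exactly $h$. The function $F(r)=\Theta_T([0,r])$ is continuous and satisfies $F(ar)=F(r)-h$. Thus it is uniformly continuous in $\log r$, and
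\begin{equation}\label{F}
F(r)=\omega\log r+O(1),\qquad \omega=h/\log(1/a).
\end{equation}

Choose an iterated $T$-preimage $x_0$ of the turning point $a$ in the interior of $J$. Let $F_\pm(r)$ be the $T$-depth of the interval between $x_0$ and $x_0\pm r$. Since $a\mapsto1\mapsto0$, there are constants $m$ and $c_\pm>0$ such that, for small $r$,
\[
F_\pm(r)=F(c_\pm r)-mh,\qquad c_+/c_-\in\{q,q^{-1}\},\qquad q=\frac a{1-a}<1.
\]
The quantity $|A|(\Theta_T(A)-\log|A|)$ is additive in $A$, and $t\log t$ is bounded on $(0,1]$. Hence $\Theta_T(A)=\omega\log|A|+O(1)$ for all short intervals $A\ni x_0$.

Let $C_n$ be nested closed $S$-cylinders of rank $n$ containing $y_0=g(x_0)$. By \eqref{depth} and \eqref{homdepth}, $-nh=\omega\log|C_n|+O(1)$, that is, $|C_n|\asymp a^n$. Since $a<1-a$, the orbit of $y_0$ eventually stays in the branch of $S$ of length $a$. So it lands on the fixed point $p=1/(1+a)$, where $S'=-1/a$. In particular it avoids the turning point, and an iterate of $S$ maps a neighborhood of $y_0$ affinely onto a neighborhood of $p$.

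Near $p$, the map $S$ exchanges the two sides of $p$, multiplies lengths by $1/a$ and adds $h$ to depths. Transport this to $x_0$, using \eqref{homdepth} and the uniform continuity of $F$. As $r\to0$,
\[
F_+(r)=F_-(r/a)-h+o(1)=F_-(r)+o(1).
\]
Therefore $F(qr)-F(r)\to0$, and so $F(q^j)=o(j)$. This contradicts \eqref{F}.
\end{proof}

\section{Analytic circle maps}\label{sec:circle}

In this section $T$ and $S$ are real-analytic expanding circle maps, and the same letters denote their lifts to $\mathbb R$. Let $d_T=|\deg T|$, and lift the measure of maximal entropy $\nu_T$ to a periodic measure. The conjugacy to the linear model is an increasing homeomorphism $H_T$ of $\mathbb R$ with
\[
H_T\circ T=(\deg T)H_T,\qquad H_T(y)-H_T(x)=\nu_T([x,y]).
\]

The functional $\Psi_T$ makes sense for compactly supported $BV$ functions on $\mathbb R$. The lift $T$ and the integer translations are homotheties from $T$ to itself on every interval, with constants $h$ and $0$. Lemma \ref{limit} holds, with the same proof, for iterates of the lifts followed by integer translations, as long as the images stay bounded. By a \emph{global homothety} we mean an analytic diffeomorphism of $\mathbb R$ which is a homothety on every compact interval.

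\begin{Lemma}\label{affine}
If $g$ is a homothety from $T$ to $S$, then $d_T=d_S$ and $H_SgH_T^{-1}$ is affine. If $g$ is analytic, it extends to a global homothety.
\end{Lemma}

\begin{proof}
For a short interval $A$, choose $n$ with $d_T^n\nu_T(A)\in[1,d_T]$. Then $|T^nA|\asymp1$, so $\Theta_T(A)=-nh+O(1)$ as in \eqref{depth}. This says that
\[
d_T^{\,\Theta_T(A)/h}\asymp\nu_T(A).
\]
By \eqref{homdepth}, $\nu_S(gA)\asymp\nu_T(A)^{\log d_S/\log d_T}$. Cutting the domain of $g$ into many pieces of equal $\nu_T$-measure shows that $d_S=d_T=:d$.

Let $\mathcal H_T$ be the Carath\'eodory measure defined by covers with arbitrarily short intervals $A$, weighted by $d^{\,\Theta_T(A)/h}$. It is comparable to $\nu_T$. By \eqref{homdepth}, every homothety $g$ satisfies $\mathcal H_S(gB)=d^{\,c_g/h}\mathcal H_T(B)$. Applying this to the integer translations and to $T$, we see that $d\mathcal H_T/d\nu_T$ is a $T$-invariant function on the circle. It is constant, by ergodicity of $\nu_T$. The same holds for $S$. So $g$ carries $\nu_T$ to a multiple of $\nu_S$, and $H_SgH_T^{-1}(t)=pt+q$ for some $p\neq0$ and $q$.

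Suppose that $g$ is analytic. Define $\bar g=H_S^{-1}(pH_T+q)$ and $\gamma^T_r=H_T^{-1}(H_T+r)$ on $\mathbb R$. For $r\in\mathbb Z[1/d]$, the map $\gamma_r^T$ has the form $T^{-n}(T^n+j)$, so it is a global homothety from $T$ to itself. The same holds for $S$.

Fix a small positive $r\in\mathbb Z[1/d]$. On some interval, $\gamma^S_{pr}=g\gamma_r^Tg^{-1}$ is an analytic homothety. It commutes with every $\gamma^S_{r'}$, $r'\in\mathbb Z[1/d]$, and the images of that interval under these maps cover $\mathbb R$. So $\gamma^S_{pr}$ is a global homothety. The identities $\bar g=\gamma^S_{jpr}\,\bar g\,\gamma^T_{-jr}$, $j\in\mathbb Z$, now show that $\bar g$ is one too.
\end{proof}

Call $T$ \emph{linearizable} if $\nu_T\ll\lambda$. In that case $\nu_T$ is the absolutely continuous invariant measure. Its density is positive and analytic \cite{Kr}, so $H_T$ is an analytic diffeomorphism.

\begin{Lemma}\label{nonlin}
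If $T$ is not linearizable and $(d_T,\nu_T)\ne(d_S,\nu_S)$, then $T$ and $S$ are separated.
\end{Lemma}

\begin{proof}
We may assume $h(T)=h(S)$. By Lemma \ref{affine}, the identity is not a global homothety. We verify the hypothesis of Lemma \ref{deloc}.

\emph{Step 1: a compact family.} For $x\in[0,1)$ and $s\ge0$, let $n\ge0$ be least with $|(T^n)'x|\ge2^s$, and put $\xi_{x,s}=T^n-\lfloor T^nx\rfloor$. Define $\zeta_{x,s}$ from $S$ in the same way, and let $g_{x,s}=\zeta_{x,s}\xi_{x,s}^{-1}$. Note that $g_{x,0}$ is the identity.

The maps $\xi_{x,s}^{-1}$ and $\zeta_{x,s}^{-1}$ are iterates of analytic contractions, up to translation. They are therefore univalent on a fixed horizontal strip, with derivatives of size $\asymp2^{-s}$ on its bounded parts. By bounded distortion and Koebe's theorem, the $g_{x,s}$ are holomorphic and uniformly bounded on a fixed neighborhood of $D=[-1,2]$, and $|g_{x,s}'|\asymp1$ on $D$. Their closure $\K$ in the supremum norm $\|\cdot\|$ on $D$ is compact, and convergence in $\K$ implies convergence of all derivatives on $D$.

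Let $\K_0$ be the set of global homotheties whose restrictions to $D$ lie in $\K$. By Lemma \ref{affine} and the identity theorem, an element of $\K$ which is a homothety on some subinterval belongs to $\K_0$. Lemma \ref{limit} and compactness thus give the following. For every $\delta>0$ and all large $L$,
\begin{equation}\label{near}
Q_s(x)\text{ is $L$-quiet}\quad\Longrightarrow\quad\dist(g_{x,s},\K_0)<\delta.
\end{equation}

\emph{Step 2: $\K_0$ is finite.} Otherwise distinct $g_j\in\K_0$ converge to some $g\neq g_j$, and $g\in\K_0$ by continuity of $\Psi_S$. The maps $k_j=g^{-1}g_j$ tend to the identity in $C^1(D)$. By Lemma \ref{affine}, they multiply $\nu_T$ by constants tending to $1$. By analyticity there is $x_j\in[0,1]$ with $k_jx_j\ne x_j$.

For fixed $N$ and large $j$, the points $x_j,k_jx_j,\dots,k_j^Nx_j$ bound $N$ adjacent short intervals. Their lengths agree within a factor $2$, and so do their $\nu_T$-measures. Apply an iterate of $T$ which brings the $\nu_T$-measure of their union into $[1,d_T]$. By bounded distortion, we obtain $N$ adjacent intervals covering a full period, each with length and $\nu_T$-measure $\asymp1/N$. As $N$ is arbitrary, $\nu_T\le C\lambda$, contrary to the hypothesis.

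\emph{Step 3: neighborhoods of $\K_0$ are rarely visited.} The maps $\xi_{x,t+1}\xi_{x,t}^{-1}$ range over a finite set, since they are bounded iterates of $T$ followed by bounded integer translations. The same holds for $\zeta$. So there is a finite set $\K_1\supset\K_0$ of global homotheties containing all maps
\[
\zeta_{x,t}\zeta_{x,t+1}^{-1}\circ g\circ\xi_{x,t+1}\xi_{x,t}^{-1},\qquad g\in\K_0.
\]
Choose $\delta_0\in(0,1)$ smaller than $\dist(\K,\K_1\setminus\K_0)$ and $\dist(\mathrm{id},\K_1)$.

Suppose $\|g_{x,s}-g\|<\delta\le\delta_0$ with $g\in\K_0$. For $t\le s$ put
\[
\gamma_t=\zeta_{x,t}\zeta_{x,s}^{-1}\circ g\circ\xi_{x,s}\xi_{x,t}^{-1}.
\]
If $\gamma_{t+1}\in\K_0$, then $\gamma_t\in\K_1$. If in addition $\|g_{x,t}-\gamma_t\|<\delta_0$, then $\gamma_t\in\K_0$ and $t>0$. Descending from $t=s$, we therefore reach some $t<s$ with
\begin{equation}\label{entry}
\gamma_t\in\K_1,\qquad\|g_{x,t}-\gamma_t\|\ge\delta_0,\qquad|(g_{x,t}-\gamma_t)(\xi_{x,t}x)|\le C\delta2^{t-s}.
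\end{equation}
The last inequality holds because $\zeta_{x,t}\zeta_{x,s}^{-1}$ has derivative $O(2^{t-s})$ on $D$.

Consider the functions $u=g_1-g_2$ with $g_1\in\K$, $g_2\in\K_1$ and $\|u\|\ge\delta_0$. By the theorems of Montel and Hurwitz, each satisfies $|u|\ge c|P|$ on $D$, with a uniform $c>0$ and a monic polynomial $P$ of bounded degree. Hence there are $C,\alpha>0$ such that
\[
\lambda\{y\in[0,1]:|u(y)|\le\eta\}\le C\eta^\alpha
\]
for all these $u$ and all $\eta>0$.

As $x$ ranges over a dyadic interval of length $2^{-t}$, the pair $(\xi_{x,t},\zeta_{x,t})$ takes boundedly many values, and $|\xi_{x,t}'|\asymp2^t$ on that interval. So for a given $t$, the set of $x$ for which some element of $\K_1$ satisfies \eqref{entry} has measure at most $C(\delta2^{t-s})^\alpha$. Summing over $t<s$ gives
\[
\lambda\{x:\dist(g_{x,s},\K_0)<\delta\}\le C\delta^\alpha
\]
uniformly in $s$. Together with \eqref{near}, this is the hypothesis of Lemma \ref{deloc}.
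\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}]
We already know that (i) implies (ii). Write $H_i=H_{T_i}$, let $\epsilon_i$ be the sign of $\deg T_i$, and put $e(t)=e^{2\pi\mathrm it}$.

(iii)$\Rightarrow$(i). Group the linearizable maps into blocks according to their absolute degree $d$. A map in such a block has $O(d^n)$ cylinders of rank $n$, each of length $O(d^{-n})$, so $I_n-n\log d$ is tight. By Lemma \ref{nonlin}, each non-linearizable map is separated from all the other maps.

By linearity and approximation, we may take $f_i=e(a_iH_i)$ with $a_i\in\mathbb Z$ for the linearizable maps, and $f_i$ equal to $1$ or of mean zero for the others. Discard the factors equal to $1$. If anything remains, we must show that the product tends weakly to $0$. A remaining block contributes
\[
F_n=e(d^nu_n),\qquad u_n=\sum_ia_i\epsilon_i^nH_i.
\]
The function $u_n$ is analytic and depends only on the parity of $n$. By (iii) it is nonconstant, so $u_n'\ne0$ a.e.

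Let $\cP$ and $\cQ$ be the partitions into equal intervals of lengths $d^{-n-l}$ and $d^{m-n}$. Then $F_n$ is within $O(d^{-l})$ of a $\cP$-measurable function. Linearizing $u_n$ on the atoms of $\cQ$ gives
\[
|\E(F_n|\cQ)|\le\min\big(1,\,d^{-m}/|u_n'|\big)+O(d^{2m-n}).
\]
Thus $\lim_m\limsup_n\|\E(F_n|\cQ)\|_1=0$. Now apply Lemma \ref{decouple} as in the proof of Lemma \ref{past}, with one index for each remaining block and one for each remaining non-linearizable map. Since all the corresponding scales are separated, the product tends weakly to $0$.

(ii)$\Rightarrow$(iii). Suppose $\sum a_i\nu_i=0$, with integers $a_i$ not all zero, over maps of absolute degree $d$. Then $\sum a_iH_i$ is a constant $c$. Define $\Phi_n(y)=\sum a_i\epsilon_i^nH_i(y_i)\bmod1$ on the $k$-torus. This continuous open map depends only on the parity of $n$, and
\[
\Phi_n(T_1^nx,\dots,T_k^nx)=d^nc\bmod 1\qquad\text{for all }x.
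\]
Let $Y$ be the closure of $\{d^nc\bmod 1\}$ if this sequence is not dense, and let $Y=\{0\}$ if it is. In both cases $Y$ is closed and nowhere dense, and $d^nc$ stays in any given neighborhood of $Y$ during arbitrarily long intervals of time.

Choose an open box whose closure misses $\Phi_0^{-1}Y\cup\Phi_1^{-1}Y$. During arbitrarily long intervals of time, $(T_1^nx,\dots,T_k^nx)$ avoids this box for every $x$. Since the box has positive product measure, \eqref{uje} fails.
\end{proof}

\section{Miscellany}\label{misc}

\begin{Example}
The proviso on flat maps in Theorem \ref{main}(ii) cannot be dropped. For small $\eta>0$ and $j=-1,0,1$, let $H_j(x)=x+j\eta\sin2\pi x$ and $T_j=H_j^{-1}(2H_j)$. By Theorem \ref{circle}, any two of these maps are jointly mixing. They are not separated on average, since $I_n-n\log2$ is tight for each of them. Moreover $\nu_{-1}+\nu_1=2\nu_0$, so the three maps together are not uniformly jointly ergodic.

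In contrast, consider exact maps in $\TT$, no two of which are flat with the same entropy. For these, Theorem \ref{main} shows that pairwise uniform joint ergodicity implies uniform joint ergodicity.
\end{Example}

\begin{Example}
Theorem \ref{circle} is false for $C^\infty$ maps. Let $Tx=2x\bmod1$ and $S=gTg^{-1}$, where $g\neq\mathrm{id}$ is a smooth diffeomorphism close to the identity and equal to it on an arc. Then $\nu_S\ne\nu_T$. But $S^nx=g(T^nx)$ for all $n$ and all $x$ in the arc, so \eqref{uje} fails.
\end{Example}

Two cases remain incomplete for general interval maps. For a pair which admits a homothety, Theorem \ref{dich}(ii) gives failure only after a change of coordinates. For flat pairs of equal entropy we have no necessary and sufficient condition outside Theorem \ref{circle}. The simplest undecided case is the following.

\begin{Question}
For which non-integer $\beta>2$ and $\gamma\in(0,1)$ are the maps $\beta x\bmod1$ and $\beta x+\gamma\bmod1$ uniformly jointly ergodic?
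\end{Question}

\begin{thebibliography}{GTW}
\bibitem[AZ]{AZ} S. Armstrong and O. Zeitouni, \emph{Local asymptotics for controlled martingales}, arXiv:1402.2402.
\bibitem[BB]{BB} D. Berend and V. Bergelson, \emph{Jointly ergodic measure-preserving transformations}, Israel J. Math. 49 (1984).
\bibitem[BS1]{BS1} V. Bergelson and Y. Son, \emph{Joint ergodicity of piecewise monotone interval maps}, arXiv:2208.08059.
\bibitem[BS2]{BS2} V. Bergelson and Y. Son, \emph{Joint normality of representations of numbers: an ergodic approach}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26 (2025), 659--705.
\bibitem[BH]{BH} F. Bianchi and Y. M. He, \emph{Joining rigidity for rational maps}, arXiv:2609.14890.
\bibitem[DF]{DF} K. Dajani and A. Fieldsteel, \emph{Equipartition of interval partitions and an application to number theory}, Proc. Amer. Math. Soc. 129 (2001).
\bibitem[DM]{DM} S. G. Dani and G. A. Margulis, \emph{Limit distributions of orbits of unipotent flows and values of quadratic forms}, Adv. Soviet Math. 16 (1993).
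\bibitem[DL]{DL} J.-M. Derrien and E. Lesigne, \emph{Un th\'eor\`eme ergodique polynomial ponctuel pour les endomorphismes exacts et les K-syst\`emes}, Ann. Inst. H. Poincar\'e Probab. Statist. 32 (1996).
\bibitem[GTW]{GTW} E. Glasner, J.-P. Thouvenot and B. Weiss, \emph{Entropy theory without a past}, Ergodic Theory Dynam. Systems 20 (2000).
\bibitem[GS]{GS} C. Grotta-Ragazzo and D. Smania, \emph{Birkhoff sums as distributions I: Regularity}, arXiv:2104.04806.
\bibitem[GPZ]{GPZ} O. Gurel-Gurevich, Y. Peres and O. Zeitouni, \emph{Localization for controlled random walks and martingales}, arXiv:1309.4512.
\bibitem[Kr]{Kr} K. Krzy\.zewski, \emph{On analytic invariant measures for expanding mappings}, Colloq. Math. 46 (1982).
\bibitem[Ku]{Ku} B. Kuca, \emph{Joint ergodicity -- 40 years on}, arXiv:2603.18974.
\bibitem[Le]{Le} G. Levin, \emph{Symmetries on a Julia set}, Math. Notes 48 (1990).
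\bibitem[LP]{LP} G. Levin and F. Przytycki, \emph{When do two rational functions have the same Julia set?}, Proc. Amer. Math. Soc. 125 (1997).
\bibitem[Ma]{Ma} P. Maker, \emph{The ergodic theorem for a sequence of functions}, Duke Math. J. 6 (1940).
\bibitem[MS]{MS} C. C. Moore and K. Schmidt, \emph{Coboundaries and homomorphisms for non-singular actions and a problem of H. Helson}, Proc. London Math. Soc. 40 (1980).
\bibitem[Ro]{Ro} V. A. Rokhlin, \emph{Lectures on the entropy theory of measure-preserving transformations}, Russian Math. Surveys 22 (1967).
\bibitem[Ry]{Ry} M. Rychlik, \emph{Bounded variation and invariant measures}, Studia Math. 76 (1983).
\end{thebibliography}

\end{document}
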